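\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\Os}{\hat{\mathcal{O}}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\BM}{\textsc{Best Match}}
\newcommand{\defDSproblem}[3]{\par\vspace{2mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Query:} #3\end{minipage}}\par\vspace{2mm}}

\title{Fully Dynamic Longest Common Substring\\ in Nearly Log-Squared Time}
\author{Claude}
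\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fully dynamic longest common substring (LCS) problem asks to maintain an LCS of two strings of length at most $n$ while letters are inserted, deleted and substituted in both. Amir, Charalampopoulos, Pissis and Radoszewski gave the first sublinear solution, with $\Ot(n^{2/3})$ time per edit. The best bound known to us, due to Charalampopoulos, Gawrychowski and Pokorski [ICALP 2020], is $\Oh(\log^7 n)$ amortized time with high probability.

We give a \emph{deterministic} algorithm with $\log^{2+o(1)} n$ amortized time per edit. Its space and preprocessing time are $n\log^{1+o(1)}n$. The same bounds hold for the longest repeat of a dynamic string. The known lower bound for LCS is $\Omega(\log n/\log\log n)$, so a factor of $\log^{1+o(1)}n$ remains open.

The algorithm has two main ingredients. One is a dynamic counterpart of the heaviest induced ancestors data structure, with $\log^{1+o(1)}n$ amortized time per operation. The other is a schedule that maintains the best pair of anchors over all $\Oh(\log n)$ length scales using only $\log^{1+o(1)}n$ such operations per edit.
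\end{abstract}

\section{Introduction}

\subsection{Longest Common Substring (LCS) Problem}
An LCS of strings $S$ and $T$ is a string of maximum length that occurs contiguously in each of them. Suffix trees find one in linear time~\cite{Weiner,Farach}. When the strings change, the difficulty is that one edit can create a long match, or destroy the current one and expose a shorter match elsewhere.

\begin{example}
The LCS of $S=\texttt{bananas}$ and $T=\texttt{cabanal}$ is \texttt{bana}. A substitution turns $T$ into \texttt{cananal}, and the LCS becomes \texttt{anana}. If a deletion then turns $S$ into \texttt{bannas}, no common substring has more than two letters.
\end{example}

Amir et al.~\cite{OneEdit} studied a single edit that is undone after the query. The fully dynamic problem, in which edits accumulate in both strings, was first solved in sublinear time by Amir, Charalampopoulos, Pissis and Radoszewski~\cite{ACPR}. They achieve $\Ot(n^{2/3})$ time per edit, where $\Ot$ hides polylogarithmic factors. Charalampopoulos, Gawrychowski and Pokorski~\cite{CGP} improved this to $\Oh(\log^7n)$ amortized time with high probability, in $\Ot(n)$ space. They also proved that every data structure of polynomial size needs $\Omega(\log n/\log\log n)$ time per edit, even with amortization and Las Vegas randomization. When one of the strings is static, they achieve $\Oh(\log n/\log\log n)$ time.

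\subsection{Related Dynamic Problems}
\paragraph{Dynamic String Collections} Locally consistent parsing supports comparisons of strings that are created by splits and concatenations. Mehlhorn et al.~\cite{MSU} obtained polylogarithmic bounds, Gawrychowski et al.~\cite{ODS} optimal randomized bounds, and Kempa and Kociumaka~\cite{KK} nearly logarithmic deterministic bounds.

\paragraph{Heaviest Induced Ancestors} In this problem, due to Gagie et al.~\cite{GGN}, one looks for ancestors of two given nodes in two trees that share a leaf label and have maximum total weight. It underlies the LCS algorithms of~\cite{OneEdit,ACPR}. For static trees, $\Oh(\log n/\log\log n)$ query time is possible in $\Ot(n)$ space~\cite{CDGP}. We need a version in which both trees change.

\paragraph{Dynamic Closest Pairs} Eppstein~\cite{Eppstein} reduced the maintenance of a best red--blue pair, under an arbitrary objective, to dynamic nearest neighbor search. Chan~\cite{Chan} lowered the overhead of this reduction to $\Oh(\log n)$ operations per update.

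\subsection{Our Results}
We write $\Os(\cdot)$ to hide factors of $2^{\Oh(\sqrt{\log\log n})}$, which are $\log^{o(1)}n$. We maintain the following deterministically, in $\Os(\log^2n)$ amortized time per edit, with $\Os(n\log n)$ space and preprocessing time:
\begin{itemize}
\item the length of an LCS of two strings, with an occurrence in each (Theorem~\ref{thm:main});
\item the length of a longest repeat of one string, with two occurrences (Theorem~\ref{thm:repeat}). The bound for this problem in~\cite{ACPR} is $\Ot(n^{2/3})$.
\end{itemize}
Compared with~\cite{CGP}, the exponent of the logarithm drops from $7$ to $2+o(1)$ and no randomness is used. We do not match the lower bound. Our update time is amortized, as in~\cite{CGP} but unlike in~\cite{ACPR}. We work in the word RAM with $\Omega(\log n)$-bit words, and letters are integers of $\Oh(\log n)$ bits.

\subsection{Our Techniques}
\paragraph{Anchors} As in~\cite{CGP}, a locally consistent parsing selects positions, called anchors, at which two occurrences of an LCS are aligned. An anchor is represented by a \emph{point}: the pair formed by its left and right contexts. There are $\Oh(\log n)$ levels of anchors, one per length scale, and an edit changes $\Os(1)$ points per level. The parsing is that of~\cite{MSU} with length thresholds in the style of~\cite{KK}. Periodic fragments receive anchors near their ends, similarly to~\cite{CKPR}.

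\paragraph{Best Match Queries} The basic query asks for the stored point that agrees best with a given one. We partition each of the two tries of contexts into $H$ tiers of clusters, similar to those of top trees~\cite{TopTrees} and BBD-trees~\cite{BBD}. A point then lies in $H^2$ pairs of clusters, and each pair gives a subproblem of size $n^{\Oh(1/H)}$. We show that an operation needs only $\Oh(H)$ recursive calls. For queries, this follows from a staircase argument of the kind used for static heaviest induced ancestors~\cite{GGN,CDGP}. The main work is to prove it for updates and rebalancing.

\paragraph{One Schedule for All Levels} Running a closest pair reduction at every level would cost $\Os(\log^2n)$ queries per edit. Instead, we keep small sets of candidates that remain valid for $2^j$ edits, computed with Eppstein's nearest neighbor paths~\cite{Eppstein}. For each $j$, only three levels need such a set at any time.

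\subsection{Roadmap}
Section~\ref{sec:prel} lists the tools we use, and Section~\ref{sec:anchors} defines the anchors. Section~\ref{sec:fully} proves the main result from two lemmas whose proofs are postponed to Section~\ref{sec:tech}. Section~\ref{sec:repeat} treats the longest repeat.

\section{Preliminaries}\label{sec:prel}
The \emph{positions} of a string $U$ are the gaps $0,\dots,|U|$ around its letters, and $U[a\dd b)$ is the fragment between positions $a$ and $b$. Relative to this fragment, position $a+o$ has \emph{offset} $o$, which may be negative or exceed $b-a$. The longest common prefix of $x$ and $y$ is $x\wedge y$, and its length is $\lcp(x,y)$. BST stands for balanced binary search tree.

We use deterministic coin tossing~\cite{CV} in the following form.

\begin{lemma}[\cite{MSU}]\label{lem:coin}
For some $\Delta=\Oh(\log^*n)$, $\Delta\ge1$, there is a rule that partitions any sequence of at least two $\Oh(\log n)$-bit integers, with no two adjacent ones equal, into groups of two to four consecutive elements. Whether a gap separates two groups is determined, in $\Os(1)$ time, by the $\Delta$ nearest elements on each side (all of them, if there are fewer).
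\end{lemma}

The \emph{code} of a letter is the bit $1$ followed by its fixed-width binary representation, and $\code(W)$ is the concatenation of the codes of the letters of $W$. To \emph{compare} two strings is to find the lexicographic order and the $\lcp$ of their codes.

A sorted list of strings can support order queries~\cite{DS} and $\lcp$ queries~\cite[Theorem~1]{AFGKLL} in constant time and linear space. An insertion also takes constant time, given its place in the list and the $\lcp$ values with its neighbors. Storing codes in such a list, and adding a BST to find the place, gives the following.

\begin{lemma}[\cite{AFGKLL,DS}]\label{lem:catalog}
A growing family of $n^{\Oh(1)}$ strings, called a \emph{catalog}, can be maintained so that any two prefixes of its members can be compared in $\Oh(1)$ time. Adding a string takes $\Oh(\log n)$ time plus $\Oh(\log n)$ comparisons of this string with members.
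\end{lemma}

\section{Anchoring an LCS}\label{sec:anchors}
Let $U=S\#T$ for a new letter $\#$. Positions to the left of $\#$ are \emph{red} and the others are \emph{blue}. We rebuild everything after every $\lceil n/\log n\rceil$ edits. The values taken by $U$ since the last rebuilding are its \emph{versions}.

\subsection{The Parsing}
For each $k\ge0$ we partition $U$ into \emph{$k$-blocks}, whose ends are the \emph{$k$-boundaries}. Every block has an integer \emph{name}. The $0$-blocks are the letters. In round $k\ge1$, a block is \emph{short} if its length is at most $2^k$. The $k$-blocks are obtained from the $(k-1)$-blocks in two steps.
\begin{enumerate}
\item Merge every maximal run of at least two short blocks with the same name into one block, called a \emph{power}. The repeated block is its \emph{root}, and the ends of the copies of the root are its \emph{seams}.
\item Apply Lemma~\ref{lem:coin} to the names in every maximal sequence of at least two short blocks, and merge each group into one block.
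\end{enumerate}
A letter is described by itself, a power by the round, the name of the root and the exponent, and a merged group by the round and the names of its members. One dictionary, shared by all versions, assigns distinct names to distinct descriptions. Blocks that are not merged keep their names. Thus equal names imply equal strings, and adjacent short blocks have distinct names after Step~1.

Let $\gamma=2(\Delta+1)$ and $\alpha_k=\gamma2^k$.

\begin{lemma}\label{lem:parse}
\begin{enumerate}[(a)]
\item Two consecutive $k$-blocks have total length greater than $2^k$.
\item A $k$-block longer than $2^{k+2}$ is a power. The root of a power created in round $r$ has length $\pi$ with $2^{r-2}<\pi\le2^r$.
\item Consider two equal fragments of length $\ell$, in any versions. They have the same $k$-boundaries at offsets in $[\alpha_k,\ell-\alpha_k]$, and the blocks between these boundaries have the same names. If both fragments are prefixes (suffixes) of their versions, the left (right) margin is not needed.
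\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is clear.

(a) After round $k$, a block is longer than $2^k$, or has only neighbors longer than $2^k$, or was merged in Step~2. In the last case it is longer than $2^{k-1}$ by induction.

(b) A merged group consists of at most four short blocks. The bounds on $\pi$ hold because the root is short and two copies of it are consecutive $(r-1)$-blocks.

(c) Step~1 removes a boundary exactly when both adjacent blocks are short and have the same name. This depends only on the boundaries within distance $2^k$ and on the names of the blocks between them. For Step~2, the corresponding distance is $\Delta2^k$. The margin therefore grows by $(\Delta+1)2^k=\alpha_k-\alpha_{k-1}$. Blocks between common boundaries have the same description, and hence the same name.
\end{proof}

\begin{lemma}\label{lem:power}
Consider two equal fragments of length $\ell$, and an interval of offsets $Z\subseteq[\alpha_k,\ell-\alpha_k]$ that is longer than $2^{k+2}$ and contains no $k$-boundary. The two $k$-blocks that contain $Z$ are powers created in the same round $r$. They have the same root, and their seams in $Z$ coincide. Their left ends have equal offsets or both have offsets less than $\alpha_r$. Their right ends have equal offsets or both have offsets greater than $\ell-\alpha_r$.
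\end{lemma}
\begin{proof}
The block in the first fragment is a power, created in some round $r\le k$, and $Z$ contains two consecutive copies of its root. By Lemma~\ref{lem:parse}(c) for $r-1$, the second fragment has the same $(r-1)$-blocks in $Z$, so round $r$ creates a power there too. By Lemma~\ref{lem:parse}(c) for $r$, this power contains $Z$. It is thus too long to be merged in any round up to $k$. The claims about the ends also follow from Lemma~\ref{lem:parse}(c) for $r$.
\end{proof}

\subsection{Anchors and Points}
The \emph{anchors of level $k$} are the $k$-boundaries and, for every $k$-block that is a power with root length $\pi$, its seams within distance $(4\gamma+2)\pi$ of one of its ends. If the power was created in round $r$, then
\begin{equation}\label{eq:seams}
(4\gamma+2)\pi>\alpha_r+2\pi.
\end{equation}
Every anchor of level $k+1$ is an anchor of level $k$. Indeed, a power that is a $(k+1)$-block either is a $k$-block or has $k$-boundaries as its seams.

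Let $\rho_k=8\alpha_k$, and let $k(\ell)$ be the smallest $k\ge0$ with $\ell\le\rho_k$. We use the levels $0,\dots,k(n)$.

\begin{lemma}\label{lem:anchor}
Consider two occurrences in $U$ of a string $X$ of length $\ell$. Either some offset in $[0,\ell]$ is an anchor of level $k(\ell)$ in both, or, relative to one of them, $X$ also occurs at offsets $-\pi$ and $-2\pi$ for some $0<\pi<\ell$.
\end{lemma}
\begin{proof}
Let $k=k(\ell)$. If $k=0$, every position is an anchor. Otherwise $\ell>4\alpha_k$. We are done if $Z=[\alpha_k,\ell-\alpha_k]$ contains a $k$-boundary. If it does not, Lemma~\ref{lem:power} gives two powers from a round $r$, with root length $\pi$, left ends at offsets $b,b'$ and right ends at offsets $e,e'$. We may assume that $b,b'<\alpha_r$ and $e,e'>\ell-\alpha_r$, as otherwise a common end is the desired anchor.

If $b,b'>-2\pi$, take the first seam with offset at least $\max(0,b,b')$. It is a seam of both powers and its offset is less than $\alpha_r$, so by~\eqref{eq:seams} it is an anchor in both. If $e,e'\le\ell$, then $\min(e,e')$ is an anchor in both.

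In the remaining case, one of the powers covers the offsets $[-2\pi,\ell-\alpha_r]$ and one covers $[\alpha_r,\ell]$. These intervals overlap in at least $\pi$ letters, so $X$ has period $\pi$. At the occurrence that belongs to the former power, this period extends $2\pi$ letters to the left.
\end{proof}

An anchor $a$ of level $k$ defines a \emph{point} $p=(L_p,R_p)$ of that level, with the color of $a$. Its \emph{contexts} are $R_p=U[a\dd a+\rho_k)$ and the reverse $L_p$ of $U[a-\rho_k\dd a)$, both cut off at the ends of $U$. Different anchors give different points, even if their contexts agree. We set
\[\val(p,q)=\lcp(L_p,L_q)+\lcp(R_p,R_q).\]
A \emph{pair} consists of a red and a blue point of the same level.

\begin{lemma}\label{lem:reduce}
Let $\ell^*$ be the length of an LCS and let $k^*=k(\ell^*)$. A pair of value $v$ yields a common substring of length $v$, and some pair of level $k^*$ has value $\ell^*$.
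\end{lemma}
\begin{proof}
The first claim holds because $\#$ occurs only once. For the second, apply Lemma~\ref{lem:anchor} to the leftmost occurrences of an LCS in $S$ and in $T$. An occurrence at offset $-\pi$ would overlap one of them and avoid $\#$, so it would be an earlier occurrence in the same string. Hence there is a common anchor. Its contexts cover the LCS because $\ell^*\le\rho_{k^*}$.
\end{proof}

\subsection{Round-Up}
Each level has one catalog of left contexts and one of right contexts. Nothing is removed from the catalogs until the next rebuilding. The following lemma is proved in Section~\ref{sec:compare}.

\begin{lemma}\label{lem:compare}
Suppose that the parsing and the points of all lower levels are up to date, and that their contexts are in the catalogs. Then the context of an anchor can be added to its catalog in $\Os(\log n)$ time.
\end{lemma}

\begin{lemma}\label{lem:points}
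Initially there are $\Os(n)$ points, and they can be computed in $\Os(n\log n)$ time. An edit can be processed in $\Os(\log^2n)$ time, with at most $g=\Oh(\gamma^2)$ insertions and deletions of points per level. All contexts are kept in the catalogs, and the position of a point can be found in $\Oh(\log n)$ time.
\end{lemma}
\begin{proof}
We store the partition after each step of each round in a BST augmented with total lengths. An anchor is stored as an offset within a block. Lemma~\ref{lem:parse}(a) shows that there are $\Oh(1+n/2^k)$ $k$-blocks. Each has $\Oh(\gamma)$ anchors, which with Lemma~\ref{lem:compare} gives the initial bounds.

After an edit, we process the levels in increasing order. Apply Lemma~\ref{lem:parse}(c) to the unchanged prefix and the unchanged suffix. It shows that, in either step of round $k$, only the $\Oh(\gamma)$ blocks within distance $\alpha_k+1$ of the edit can change. We recompute the boundaries in this range by the local rules, and then the names. A power is described using only its first copy and its length. This takes $\Os(1)$ BST operations. Finally, we replace the points of the $\Oh(\gamma)$ $k$-blocks within distance $\rho_k+1$ of the edit. No other anchor or context changes.
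\end{proof}

\section{Fully Dynamic LCS}\label{sec:fully}
It remains to maintain a pair of maximum value. We use the following auxiliary problem. Here a point is any $(L,R)$, where $L$ and $R$ are prefixes of members of two fixed catalogs.

\defDSproblem{\BM}{An initially empty collection of at most $N$ points, subject to insertions and deletions}{Given a point $q$, return a point $p$ of the collection that maximizes $\val(p,q)$}

\begin{lemma}\label{lem:bm}
Any sequence of $m$ operations of \BM{} can be performed deterministically in $m\log N\cdot2^{\Oh(\sqrt{\log\log N})}$ time.
\end{lemma}

The proof occupies Sections~\ref{sec:clusters}--\ref{sec:roundup}. At every level we keep one \BM{} structure for the red points and one for the blue points, with $N=2n+2$.

\subsection{Kernels}
Let $\tau_0=0$ and $\tau_k=\rho_k/4$ for $k\ge1$. A pair of level $k$ is \emph{long} if its value is at least $2\tau_k$. The optimal pair of Lemma~\ref{lem:reduce} is long.

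\begin{definition}
A set $K$ of points of one level is an \emph{$m$-kernel} if, for every long pair $f$ of this level that is disjoint from $K$, there are $m$ mutually disjoint pairs that meet $K$ and have value at least $\val(f)$.
\end{definition}

In particular, a $1$-kernel of level $k^*$ meets a pair of value $\ell^*$. Deleting a point destroys at most one of $m$ disjoint pairs, which gives the following.

\begin{observation}\label{obs:age}
Let $K$ be an $m$-kernel, and perform at most $u<m$ insertions and deletions at its level. Adding the inserted points to $K$ and removing the deleted ones gives an $(m-u)$-kernel.
\end{observation}

\begin{lemma}\label{lem:shrink}
Given an $m$-kernel $K$, we can compute an $m$-kernel of size at most $4m$ in $\Os((1+|K|)\log n)$ amortized time.
\end{lemma}
\begin{proof}
We build nearest neighbor paths as in~\cite{Eppstein}. A path starts at any unvisited point of $K$. From a point of $K$, it moves to the best unvisited point of the other color. From a point outside $K$, it moves to the best unvisited point of the other color in $K$. It ends when there is no candidate. We start new paths until all of $K$ is visited.

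At most $2|K|$ points are visited. We build two temporary \BM{} structures for $K$, delete points from all structures when they are visited, and restore them at the end. This takes $\Oh(|K|)$ operations.

Let $E$ be the set of edges of the paths. If a pair $f$ meets $K$, let $p$ be its member that is visited first. The other member was a candidate at that moment, so $p$ lies on an edge of $E$ of value at least $\val(f)$.

Let $E'$ consist of the $2m$ best edges of $E$, or all of them if there are fewer. We return the set $K'$ of their endpoints. Suppose that a pair $f$ meets $K$ but not $K'$. Then some edge of $E\setminus E'$ has value at least $\val(f)$. Hence $E'$ has $2m$ edges of at least this value, and $m$ of them are disjoint because they lie on disjoint paths.

Now let $f$ be a long pair that meets neither $K$ nor $K'$. There are $m$ disjoint pairs that meet $K$ and have value at least $\val(f)$. Either all of them meet $K'$, or the previous paragraph applies to one of them.
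\end{proof}

Every level also has an easily maintained kernel, which may be large. Group the points of level $k$ with $|L_p|\ge\tau_k$ by the first $\tau_k$ letters of $L_p$. Separately, do the same for $R_p$. The \emph{cover} $C_k$ contains the smaller color class of every group. Let $\mu_k\ge|C_k|$ be the sum of the sizes of these classes.

\begin{lemma}\label{lem:cover}
\begin{enumerate}[(a)]
\item $C_k$ is an $m$-kernel for every $m$.
\item An edit changes $\mu_k$ by at most $2g$.
\item If $\mu_k>0$, then $k^*\ge k-2$.
\item With $\Oh(\log n)$ time per point update, we can maintain $\mu_k$ and list $C_k$ in $\Oh(1+\mu_k)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A long pair lies within a group, so it meets $C_k$. (b) A point belongs to at most two groups. (c) For $k\ge3$, a group with both colors shows that $\ell^*\ge\tau_k>\rho_{k-3}$. (d) Keep the groups in BSTs, using the catalogs for comparisons, and keep a list of the groups that have both colors.
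\end{proof}

\subsection{Scheduling the Kernels}
Time $t$ is the number of edits since the last rebuilding. For $j=0,\dots,J=\lceil\log(2n+2)\rceil$, let
\[m_j=g2^j\qquad\text{and}\qquad\kappa_j(t)=\max\{k:\mu_k>2m_j\text{ at time }t\},\]
where the maximum of the empty set is $-1$. Note that $\kappa_J(t)=-1$. Levels above $\kappa_j(t)$ have small covers, and levels below $\kappa_j(t)-2$ cannot be $k^*$ during the next $2^j$ edits. This leaves three levels.

\begin{lemma}\label{lem:schedule}
For every $j$ and every time $t$ divisible by $2^j$, we can compute $m_j$-kernels of size at most $4m_j$ for the levels $k$ with $\kappa_j(t)-2\le k\le\kappa_j(t)$. In total, this takes $\Os(n\log n)$ time for $t=0$ and $\Os(\log^2n)$ amortized time per edit.
\end{lemma}
\begin{proof}
At time $t$ we process the relevant values of $j$ in decreasing order. There is nothing to do for $j=J$. For $j<J$, let $t'\in\{t,t-2^j\}$ be divisible by $2^{j+1}$, and let $\kappa'=\kappa_{j+1}(t')$. Between $t'$ and $t$, each level has at most $m_j$ point updates, and each $\mu_k$ changes by at most $2m_j$. If $\kappa'\ge0$, then at time $t$ we have $\mu_{\kappa'}>4m_j-2m_j$. Thus $\kappa_j(t)\ge\kappa'$, and every required level $k$ satisfies $k\ge\kappa'-2$. There are two cases.
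\begin{itemize}
\item If $k\le\kappa'$, a $2m_j$-kernel of size at most $8m_j$ was computed at time $t'$. Observation~\ref{obs:age} turns it into an $m_j$-kernel of size at most $9m_j$.
\item If $k>\kappa'$, then $\mu_k\le6m_j$ at time $t$, and we take $C_k$.
\end{itemize}
In both cases we then apply Lemma~\ref{lem:shrink}. For each $j$, this costs $\Os(2^j\log n)$ time once per $2^j$ edits. For $t=0$, the costs form a geometric sum.
\end{proof}

\subsection{Main Result}
\begin{theorem}\label{thm:main}
An LCS of two strings of length at most $n$ can be maintained deterministically under insertions, deletions and substitutions in both strings, in $\log^2n\cdot2^{\Oh(\sqrt{\log\log n})}$ amortized time per edit. More precisely, preprocessing and any $m$ edits take $\Os(n\log n+m\log^2n)$ time, and the space is $\Os(n\log n)$.
\end{theorem}
\begin{proof}
After an edit, we update the points by Lemma~\ref{lem:points} and pass the $\Oh(g\log n)$ changes to the \BM{} structures and the covers. We then run the schedule of Lemma~\ref{lem:schedule}.

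Let $\kappa=\kappa_0(t)$. By Lemma~\ref{lem:cover}(c), $k^*\ge\kappa-2$. Every level $k\ge\kappa-2$ has a known $1$-kernel of size at most $4g$: the scheduled one if $k\le\kappa$, and the cover otherwise. For each point of these kernels, we find its best match of the other color. This takes $\Oh(g\log n)$ queries. By Lemma~\ref{lem:reduce}, the best pair found has value $\ell^*$. The positions of its anchors and the $\lcp$ of their left contexts give the two occurrences.

Rebuilding costs $\Os(n\log n)$ time once per $\lceil n/\log n\rceil$ edits. The total time between two rebuildings is also $\Os(n\log n)$, and this bounds the space.
\end{proof}

\section{Technical Data Structures}\label{sec:tech}

\subsection{Comparing Contexts}\label{sec:compare}
\begin{proof}[Proof of Lemma~\ref{lem:compare}]
By Lemma~\ref{lem:catalog}, it suffices to compare two contexts of the same level in $\Os(1)$ time. We describe right contexts; left contexts are symmetric. Contexts of level $0$ have length $\Oh(\gamma)$ and are stored explicitly.

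A context of level $k+1$ has length at most $2\rho_k$. When it is created, we record the $\Oh(\gamma)$ $k$-blocks that meet it. For each of them we record the offsets of its ends, its root length if it is a power, and the offsets and catalog entries of its anchors of level $k$. This takes $\Os(\log n)$ time.

Consider two such contexts. Let $\ell$ be the $\lcp$ of the suffixes that start at their anchors, in the versions in which they were created. We must find the first difference, which is a mismatch or the end of a version, or else certify that $\ell\ge2\rho_k$. If an offset $o\le\ell$ is an anchor of level $k$ on both sides, we can \emph{probe} it by comparing the two level-$k$ contexts in $\Oh(1)$ time. A probe finds the first difference or shows that $\ell\ge o+\rho_k$. We first probe offset $0$.

Suppose we know that $\ell\ge m$, where $\rho_k\le m<2\rho_k$. Let $Z=[m-4\alpha_k,m-\alpha_k]$. A $k$-boundary in $Z$ is common to both sides, and if there is one, we probe it. Otherwise, Lemma~\ref{lem:power} gives powers $P$ and $P'$ from a round $r$, with root length $\pi$ and right ends at offsets $e\le e'$, say. By periodicity, $\ell\ge e>m-\alpha_k$. We are done if $e\ge2\rho_k$. If $e'-e\le(4\gamma+2)\pi$, then $e$ is an anchor on both sides and we probe it.

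In the remaining case $e\ne e'$, so Lemma~\ref{lem:power} and~\eqref{eq:seams} give $\ell<e+\alpha_r<e'$. As $e$ is a seam of $P'$, the part of $P'$ after $e$ is a prefix of $P'$. We therefore find the first difference by comparing the level-$k$ contexts at the right end of $P$ and at the left end of $P'$.

Every probe that finds no difference raises $m$ by at least $\rho_k/2$. Hence there are $\Oh(1)$ steps.
\end{proof}

\subsection{Clusters}\label{sec:clusters}
We turn to Lemma~\ref{lem:bm}. Let $s=\lceil\log N\rceil$. If $s$ is below a sufficiently large constant, we keep a list and scan it. Otherwise we set
\[H=2^{\lceil\sqrt{\log s}\rceil}\qquad\text{and}\qquad B=2^{\lceil(s+2)/H\rceil}.\]
Then $B^H>2N$, and we may assume that $H$ is large and that $B\ge H^3$.

An insertion first \emph{registers} a point and then makes it \emph{live}. A deleted point stops being live but stays registered. After $2N$ registrations we start a new \emph{epoch} by inserting the live points into an empty structure. This at most doubles the number of operations. From now on we consider one epoch, and $m$ denotes its number of registrations.

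\paragraph{Encodings} The $i$th registered point $p$ has the \emph{left encoding} $z_p=\code(L_p)\,0\,1^i\,0$, and a query uses $i=0$. No encoding is a prefix of another. Encodings are not written out: the order and the $\lcp$ of two of their prefixes follow in $\Oh(1)$ time from the catalog, the lengths and the indices. For a prefix $w$ of an encoding, let $\varphi(w)$ be the number of complete letter codes at its beginning. Then $\lcp(L_p,L_q)=\varphi(z_p\wedge z_q)$. Right encodings are defined in the same way, and the rest of this subsection applies to each side separately.

\paragraph{Tiers} A set $V$ of bit strings that contains the empty string $\varepsilon$ is \emph{closed} if it contains $w$, $w0$ and $w1$ whenever $w=v\wedge v'$ for some $v,v'\in V$ of which neither is a prefix of the other. Under the prefix order, $V$ is a tree. A node $u$ has at most one child, or exactly the children $u0$ and $u1$.

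We maintain closed sets $V_1\supseteq\dots\supseteq V_H=\{\varepsilon\}$ of prefixes of registered encodings. Initially all of them equal $\{\varepsilon\}$. Each $u\in V_t$ with at most one child defines a \emph{cluster} $X$ of \emph{tier} $t$ with \emph{top} $u$. If $u$ has a child $v$, we call $v$ the \emph{hole} of $X$. The cluster consists of the encodings that extend $u$ and do not extend the hole. The clusters of one tier partition the encodings, including that of a query. For $t<H$, each cluster is contained in one cluster of tier $t+1$, its \emph{parent}.

To find the cluster of an encoding, we keep in a BST both ends of the lexicographic range of the extensions of each $u\in V_t$. If the end that precedes the encoding opens the range of $u$, then the top is $u$. If it closes this range, the top is the parent of $u$ in $V_t$.

The \emph{spine} of $X$ is the set of prefixes of its hole $v$, and is empty if there is no hole. The \emph{exit} of $z\in X$ is $z\wedge v$, or $u$ if there is no hole. We write $d_X(z)$ for the value of $\varphi$ on the exit. Two encodings $z,z'\in X$ are \emph{close in $X$} if $z\wedge z'$ is not on the spine. Equivalently, they have the same \emph{key}, defined as the shortest prefix that is not on the spine. A cluster is \emph{lateral} if its top is not on the spine of its parent.

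\begin{lemma}\label{lem:geometry}
Let $X$ be a cluster, and let $X'$ be its parent if it has one.
\begin{enumerate}[(a)]
\item If $z,z'\in X$, then $\varphi(z\wedge z')\ge\min(d_X(z),d_X(z'))$, with equality if they are not close in $X$.
\item Let $z'\notin X$. Either $z\wedge z'$ is the same prefix of the top for all $z\in X$, or it is the exit of $z$ for all $z\in X$.
\item If $X$ is lateral, any two members of $X$ are close in $X'$. Otherwise, no member of $X$ is close in $X'$ to a member of $X'\setminus X$.
\item If $z,z'$ are close in $X$, then they have the same exit, every encoding that extends $z\wedge z'$ lies in $X$, and they are close in $X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ and $v$ be the top and the hole of $X$, and let $v'$ be the hole of $X'$. We may assume that $X$ is nonempty.

(a) The shorter exit is a common prefix of $z$ and $z'$. If $z\wedge z'$ is on the spine, it is a prefix of both exits.

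(b) Either $z'$ does not extend $u$, or it extends $v$.

(c) The first claim holds because $z\wedge z'$ extends $u$. If $X$ is not lateral, then $v'$ is a proper descendant of $u$ in $V_t$, where $t$ is the tier of $X$. So $v$ exists and is a prefix of $v'$, and the second claim follows from (b).

(d) The string $w=z\wedge z'$ extends $u$. If $v$ exists, neither of $w$ and $v$ is a prefix of the other. This gives the first two claims. The third follows from (c) if $X$ is lateral. Otherwise $v$ is a prefix of $v'$, and so $w$ is not.
\end{proof}

\paragraph{Splits} The \emph{weight} of a cluster is its number of registered points. After a registration we go through $t=1,\dots,H-1$ and \emph{split} the tier-$t$ cluster $X$ of the new point if its weight has reached $B^t$.

For $t\ge2$, the \emph{skeleton} of $X$ is the binary tree of the nodes of $V_{t-1}$ that extend its top but not its hole. A node carries the weight of the cluster it defines, if any. For $t=1$, the skeleton is the compacted trie of the registered encodings in $X$, rooted at the top, with leaves of weight $1$.

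In a binary tree of total weight $W$, proceed bottom-up and select a node whenever the weight in its subtree that is not yet below a selected node reaches $W/H^2$. This selects at most $H^2$ nodes. Cutting above them leaves parts of weight at most $2W/H^2$ plus the weight of one node. We do this twice on the skeleton, once with its weights and once with unit weights.

We add the selected nodes to $V_t$. We also add $w$, $w0$ and $w1$ for every branching node $w$ of the trie of the selected nodes and the hole. The set $V_t$ stays closed, since an old node branches off a new one where the top or the hole of $X$ does. For $t\ge2$, it stays inside the closed set $V_{t-1}$. As a result, $X$ is replaced by $\Oh(H^2)$ new clusters, each of weight at most $2B^t/H^2+B^{t-1}\le3B^t/H^2$. No other cluster changes its top or its hole.

The registered points of $X$ \emph{participate} in the split. A participation is \emph{repeated} if the point has participated in an earlier split of the same side and tier.

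\begin{lemma}\label{lem:splits}
There are at most $2m$ participations per side and tier. Over all sides and tiers, at most $12m/H$ participations are repeated. The skeleton of a cluster of tier $t\ge2$ has at most $B^2$ nodes.
\end{lemma}
\begin{proof}
A participation is repeated only if the point was in the cluster when the cluster was created. So in every split, the fraction of repeated participations is at most $3/H^2\le1/2$. There are at most $m$ other participations per side and tier. This proves the first two claims.

Each split of a child of $X$ involves at least $B^{t-1}/2$ first-time participants, all of them in $X$. Thus there are at most $2B$ such splits while $X$ exists, and they add $\Oh(H^2B)$ nodes to its skeleton. Splitting a skeleton of size $\sigma$ gives skeletons of size at most $2\sigma/H^2+1$. By induction, all sizes are $\Oh(H^2B)$, which is at most $B^2$.
\end{proof}

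\subsection{Spine Queries}
By Lemma~\ref{lem:geometry}(a), the next lemma handles the points that separate from the query on a spine.

\begin{lemma}\label{lem:spine}
Consider at most $N$ points $p$ with integer labels $x_p$. Insertions, deletions and the following query take $\Oh(s)$ amortized time: given $q$ and an integer $x$, find a point $p$ that maximizes $\min(x,x_p)+\lcp(R_p,R_q)$.
\end{lemma}
\begin{proof}
We keep the right encodings in a BST, and their compacted binary trie in a link-cut tree whose solid paths are splay trees~\cite{ST}. To insert a leaf, we find the lexicographic neighbor that shares the longest prefix with it, expose this neighbor, and search the exposed path for the place of attachment. A deletion removes a leaf and contracts its parent.

For a node $w$, let $h(w)$ be the largest label at $w$ or below a dashed edge from $w$ to a child, or $-\infty$ if there is none. Every splay subtree stores the maxima of $h(w)$ and of $h(w)+\varphi(w)$, with witnesses. A trie node has at most two children, so these values can be updated in constant time per rotation or splice.

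For a query, we temporarily insert $q$ with label $-\infty$ and expose it. The optimum is the maximum of $\min(x,h(w))+\varphi(w)$ along the exposed path. We find the deepest node $w_0$ on this path with $h(w_0)\ge x$. No node above $w_0$ is better than $w_0$. Below $w_0$, or on the whole path if $w_0$ does not exist, we take the maximum of $h(w)+\varphi(w)$.
\end{proof}

\subsection{Best Match Queries}
A \emph{cell} of \emph{type} $(i,j)$ is a pair $c=(X,Y)$ of a left cluster of tier $i$ and a right cluster of tier $j$. It contains the points whose encodings lie in $X$ and $Y$, and its \emph{weight} is the number of registered ones. A cell exists from the moment its weight is positive until $X$ or $Y$ is split.

For $i,j<H$, the \emph{parent} of $c$ is formed by the parents of $X$ and $Y$, and $c$ is \emph{lateral} if both $X$ and $Y$ are. Two points are \emph{close in $c$} if they are close in both $X$ and $Y$. The cells that contain a given point and have the same value of $i-j$ form a chain under the parent relation. We call these $2H-1$ chains its \emph{diagonals}.

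The \emph{trace} of a point $p$ in $c$ is $(d,d')=(d_X(p),d_Y(p))$. We identify it with the point $(L_p[0\dd d),R_p[0\dd d'))$. This point depends only on $c$, $d$ and $d'$, because all exits of a cluster are prefixes of one string. Among the traces of the live points of $c$, the \emph{champions} are the at most three that maximize $d$, $d'$ and $d+d'$, with ties broken lexicographically. They depend only on the set of live traces. A child of a cell \emph{contributes} if it is lateral and has a live point.

We store the following.
\begin{enumerate}
\item For every cluster, the list of its registered points. For tier $1$, also a recursive instance of \BM{} with its live points.
\item For every left cluster $X$, the structure of Lemma~\ref{lem:spine} on its live points, with labels $d_X(p)$. Right clusters are treated symmetrically.
\item For every cell, its weight, its contributing children, and BSTs of its live points ordered by the pair of keys and by each of the three orders on traces.
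\item For every cell that has weight greater than $H^{11}$ and at least two contributing children, a recursive instance with the champions of these children.
\end{enumerate}
By Lemma~\ref{lem:splits}, each recursive instance holds at most $N'=3B^4$ points.

\begin{lemma}\label{lem:query}
A query can be answered with $\Oh(H)$ recursive queries and $H^{\Oh(1)}s$ additional amortized time.
\end{lemma}
\begin{proof}
We locate the $2H$ clusters of the query $q$. We query the two tier-$1$ instances. For every cluster $X$ of $q$, we query its structure of Lemma~\ref{lem:spine} with $x=d_X(q)$.

On each diagonal of $q$, we use the keys to find the lowest cell in which some live point is close to $q$. If this cell has a recursive instance, we query it. Otherwise, if its weight is at most $H^{11}$, we inspect all its live points. Otherwise we inspect the champions of its only contributing child, if any. We replace each champion obtained by a live point with that trace, which cannot decrease its value. We return the best candidate.

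For correctness, let $p$ be an optimal live point, chosen so that $z_p\wedge z_q$ is longest. Let $X'$ and $Y'$ be the lowest left and right clusters that contain both $p$ and $q$. If one of them has tier $1$, its recursive instance gives an optimal point. If $p$ and $q$ are not close in $X'$ or not close in $Y'$, the corresponding spine query gives one, by Lemma~\ref{lem:geometry}(a).

So assume that $p$ and $q$ are close in $c'=(X',Y')$ and that both tiers exceed $1$. Suppose that a live point $p'$ is close to $q$ in a lower cell of the same diagonal. Neither cluster of that cell contains $p$. By Lemma~\ref{lem:geometry}(d), $z_p\wedge z_q$ is a proper prefix of $z_{p'}\wedge z_q$, and the same holds on the right. This contradicts the choice of $p$. Hence $c'$ is the cell selected on its diagonal.

Let $c=(X,Y)$ be the child of $c'$ that contains $p$. Neither $X$ nor $Y$ contains $q$, so $c$ is lateral by Lemma~\ref{lem:geometry}(c), and it contributes. By Lemma~\ref{lem:geometry}(b), every point of $c$ has the same value with $q$ as its trace $(d,d')$. Moreover, this value is a constant plus one fixed function among $0$, $d$, $d'$ and $d+d'$. Therefore a champion of $c$ attains $\val(p,q)$, and processing $c'$ yields an optimal point.
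\end{proof}

\subsection{Updates}
We now count the updates of recursive instances. The tier-$1$ instances receive $\Oh(1)$ updates per operation and per participation in a tier-$1$ split. It remains to consider the instances of cells.

\begin{lemma}\label{lem:toggle}
When a registered point becomes live or stops being live, the instances of cells receive $\Oh(H)$ updates.
\end{lemma}
\begin{proof}
Let $c_1\subseteq c_2\subseteq\cdots$ be a diagonal of this point $p$. The instance of $c_{h+1}$ can change only if $c_h$ is lateral, the set of live traces of $c_h$ changes, and $c_{h+1}$ has a live point other than $p$. A change replaces at most three champions, or it creates or discards an instance with at most six.

There is at most one $h$ for which $c_{h+1}$ has another live point and $c_h$ does not. Among the indices $h$ for which $c_h$ is lateral and has another live point $p'$, take the smallest. By Lemma~\ref{lem:geometry}(c,d), $p$ and $p'$ are close in all of $c_{h+1},c_{h+2},\dots$. They have the same trace in each of these cells, so the sets of live traces there do not change. Thus at most two instances change per diagonal.
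\end{proof}

Registrations are harder to account for. On average, a point participates in $\Oh(H)$ splits, and each of them replaces $H$ of its cells. A direct count therefore gives $\Oh(H^2)$ updates per point. The threshold $H^{11}$ is what removes the extra factor.

\begin{lemma}\label{lem:rebalance}
The $m$ registrations of an epoch, with their splits, cause $\Oh(Hm)$ updates of the instances of cells.
\end{lemma}
\begin{proof}
A \emph{link} consists of a cell and its parent, and it lasts as long as both exist. Its points are those of the child. We measure the weights of both cells at the last moment of the link, and call the link \emph{large} if the parent then has weight greater than $H^{11}$.

A registration inserts or deletes the champions of a child when its link is created or destroyed, or when the weight of the parent passes $H^{11}$. In addition, a split may give a parent its second contributing child. We charge the insertion of the champions of the first child to a new link of this parent. Weights of cells never decrease, so only large links are charged, each $\Oh(1)$ times. It suffices to show that there are $\Oh(Hm)$ large links.

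\emph{Incidences.} A point starts in $H^2$ cells and at most $H^2$ links. Each participation replaces $H$ of its cells and at most $2H$ of its links. By Lemma~\ref{lem:splits}, there are at most $4Hm$ participations. Hence there are at most $9H^2m$ point--link incidences. Writing $w(c)$ for the final weight of a cell $c$, we also have
\begin{equation}\label{eq:weights}
\sum_c w(c)\le5H^2m.
\end{equation}

\emph{Irregular points.} A point is \emph{irregular} if at least one of the following holds.
\begin{enumerate}[(i)]
\item It has a repeated participation.
\item It belongs to a cell $c$ at a time when $c$ has weight less than $w(c)/H^3$.
\item A split moves it from a cell $c$ to a new cell of initial weight less than $w(c)/H^5$.
\end{enumerate}
A cell $c$ accounts for at most $w(c)/H^3$ points in (ii). It is split into $\Oh(H^2)$ cells, so it accounts for $\Oh(w(c)/H^3)$ points in (iii). By Lemma~\ref{lem:splits} and~\eqref{eq:weights}, there are $\Oh(m/H)$ irregular points.

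A regular point belongs to at most three successive cells of any one type. The weight grows by a factor of at most $H^3$ within each of them, and it drops by a factor of at most $H^5$ from one to the next. So \emph{the weight of the cell of a given type that contains a regular point varies by a factor of at most $H^{10}$ over time.}

\emph{Counting.} We divide the large links into three classes.
\begin{itemize}
\item Links with at least $H$ points. By the incidence bound, there are at most $9Hm$ of them.
\item Links with an irregular point. A point with $r$ repeated participations is in at most $H^2+2H(2H+r)$ links. By Lemma~\ref{lem:splits}, this class has size at most $5H^2\cdot\Oh(m/H)+2H\cdot12m/H=\Oh(Hm)$.
\item The remaining links. Let a regular point $p$ be in such a link, with a parent of type $(i,j)$. The cell of type $(i,j)$ that contains $p$ then has weight greater than $H^{11}/H^{10}=H$ at all times, and so do all higher cells of this diagonal. None of them is ever the child in a link of this class. Hence, on each diagonal, all links of this class that contain $p$ have the same type. Such a link depends on four clusters, and $p$ participates at most once per side and tier, so there are at most five of these links. The class has size at most $5(2H-1)m$.\qedhere
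\end{itemize}
\end{proof}

\subsection{Round-Up}\label{sec:roundup}
\begin{proof}[Proof of Lemma~\ref{lem:bm}]
Apart from recursive calls and splits, an update performs $\Oh(H^2)$ operations on BSTs and on structures of Lemma~\ref{lem:spine}. Each takes $\Oh(s)$ amortized time. A split of tier $t$ traverses a skeleton of size $\Oh(B^t)$ and inserts its $B^t$ participants into the new clusters and cells. This also determines the affected champions and lists of contributing children. It takes $H^{\Oh(1)}s$ time per participation.

Let $T(s)$ be the amortized time per operation, starting from an empty structure. Lemmas~\ref{lem:splits} and~\ref{lem:query}--\ref{lem:rebalance} give, for an absolute constant $a$,
\[T(s)\le aH\cdot T(s')+H^as,\qquad\text{where }s'=\lceil\log N'\rceil\le as/H.\]
Hence $T(s)/s\le a^2\,T(s')/s'+H^a$. A recursive step decreases $\log s$ by at least $\sqrt{\log s}-\Oh(1)$, so the depth of the recursion is $\Oh(\sqrt{\log s})$. The value of $H$ does not increase along the recursion. We conclude that $T(s)=s\cdot2^{\Oh(\sqrt{\log s})}$.
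\end{proof}

\section{Fully Dynamic Longest Repeat}\label{sec:repeat}
A \emph{repeat} of $S$ is a string with at least two occurrences in $S$, which may overlap.

\begin{theorem}\label{thm:repeat}
A longest repeat of a string of length at most $n$ can be maintained deterministically under insertions, deletions and substitutions within the bounds of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
Let $U=S$, drop the colors, and let a pair be any two distinct points of one level. A pair of value $v$ yields a repeat of length $v$. Apply Lemma~\ref{lem:anchor} to the two leftmost occurrences of a longest repeat. Neither has two earlier occurrences, so they have a common anchor. Thus Lemma~\ref{lem:reduce} holds for repeats.

The cover now contains all points of every group of size at least two, and $\mu_k$ is the sum of the sizes of these groups. A point update changes $\mu_k$ by at most $4$, so Lemma~\ref{lem:cover} holds after doubling $g$. Each level has a single \BM{} structure, and we temporarily delete a point before asking for its best match. The rest of Section~\ref{sec:fully} is unchanged.
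\end{proof}

\section{Final Remarks}
The amortized complexity of fully dynamic LCS now lies between the $\Omega(\log n/\log\log n)$ bound of~\cite{CGP} and $\log^{2+o(1)}n$. We have not determined whether $\log^{1+o(1)}n$ time is possible. Our algorithm performs a nearly logarithmic operation at each of $\Theta(\log n)$ levels, so improving the exponent within this approach would require sharing work between levels or much cheaper updates at most of them. It also remains open whether our bound can be achieved in the worst case; the proof of Lemma~\ref{lem:rebalance} averages over a whole epoch.

\end{document}
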